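# Smoothness of the entropy of random walks on wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider finitely supported random walks on a wreath product $A\wr B$, and ask how their asymptotic entropy depends on the step distribution when the support is held fixed. For these groups only continuity was known. We show that the entropy is infinitely differentiable whenever $B$ is not virtually nilpotent. The same holds on every free solvable group of rank at least two and derived length at least three. For arbitrary $B$, we show that the entropy is infinitely differentiable at all step distributions with a drift, and that it is $k$ times continuously differentiable everywhere when $B$ has growth degree at least $40k+45$. The main step is to prove that two copies of the walk with the same final lamps must intersect soon.

## 1. Introduction

### 1.1. Random walks on wreath products

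Let $A$ and $B$ be groups. The *wreath product* $A\wr B$ consists of the pairs $(\phi,x)$, with $x\in B$ and $\phi\colon B\to A$ equal to $1$ at all but finitely many sites. The product is
$$
(\phi,x)(\phi',x'):=\bigl(y\mapsto\phi(y)\phi'(x^{-1}y),\ xx'\bigr).
$$
We call $B$ the *base*, $x$ the *position* and $\phi(y)$ the *lamp* at site $y$. A site is *lit* when its lamp differs from $1$. Write $\pi(\phi,x):=x$.

Throughout the paper, $G$ is a finitely generated subgroup of $A\wr B$ such that
$$
\pi(G)=B,\qquad G\cap\ker\pi\neq\{e\}. \tag{1.1}
$$
The first example is $G=A\wr B$, with $A\ne\{1\}$ and $B$ finitely generated. The second is $G=F_r/[M,M]$, with $M$ a nontrivial normal subgroup of the free group $F_r$. The Magnus embedding [20] realizes this group inside $\mathbb Z^r\wr(F_r/M)$, with $G\cap\ker\pi=M/[M,M]$. Free solvable groups are of this form.

Let $\Sigma$ be a finite set that generates $G$ as a semigroup, and let $\mathcal P(\Sigma)$ be the open simplex of probability measures with support equal to $\Sigma$. For $\mu\in\mathcal P(\Sigma)$, let $(X_n)_{n\ge1}$ be i.i.d. with law $\mu$, and define the *random walk*
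$$
Z_0:=e,\qquad Z_n=(\Phi_n,S_n):=X_1\cdots X_n .
$$
Its *asymptotic entropy* is
$$
h(\mu):=\lim_{n\to\infty}\frac1nH(Z_n),
$$
where $H$ denotes Shannon entropy. It is positive exactly when the walk has nonconstant bounded harmonic functions [14]. Our object of study is the map $\mu\mapsto h(\mu)$ on $\mathcal P(\Sigma)$.

### 1.2. Regularity of the entropy

Erschler [4] asked whether the entropy is continuous in $\mu$. Erschler and Kaimanovich [7] proved this for hyperbolic groups and raised the question of further regularity. Ledrappier proved analyticity for free groups [15] and Lipschitz continuity for hyperbolic groups [16]. For the latter, Mathieu [21] obtained differentiability among symmetric measures, and Gouëzel [11] obtained analyticity. Mathieu and Sisto [22] extended differentiability results to acylindrically hyperbolic groups. See [10] for a survey of the earlier work. All these results rest on negative curvature.

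Wreath products are the classical source of amenable groups with positive entropy [14]. Erschler [5] proved continuity on $A\wr\mathbb Z$ for finite $A$. Silva [24] proved continuity for hyper-FC-central bases of at least cubic growth, and gave a general criterion in terms of harmonic measures. In [25] he treated free solvable groups and the bases $\mathbb Z$ and $\mathbb Z^2$. Most of his results allow infinite support, which we do not.

Regularity beyond continuity on wreath products is left open in [24]. To our knowledge, differentiability on $\mathcal P(\Sigma)$ has not been proved for any amenable group with nonzero entropy.

### 1.3. A heuristic picture

The following considerations indicate what to expect. They are not used in the proofs.

*Approximation.* The entropy is the amount of information that the remote future of the walk carries about $X_1$. Replacing the remote future by the exit point from a ball of radius $L$ gives an explicit function of $\mu$, whose $k$th derivatives are of order at most $L^k$. So $h$ should be $C^k$ when the error in this replacement decays faster than $L^{-k}$.

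*Two replicas.* The error is small when two copies of the walk with the same remote future intersect before they leave the ball. Such copies light the same lamps. If the position rarely comes back close to where it has been, then the lit sites form a thin trail, which both copies must follow in the same order.

*Returns.* The regularity of $h$ should therefore be governed by the return probabilities in $B$. These decay faster than any power, unless $B$ is virtually nilpotent and the walk has no drift.

### 1.4. Main theorem

**Definition 1.1.** A measure $\mu\in\mathcal P(\Sigma)$ is *centered* if $\sum_s\mu(s)\chi(\pi(s))=0$ for every homomorphism $\chi\colon B\to\mathbb R$.

In words, the position has no drift. Recall that in a finitely generated virtually nilpotent group the balls of radius $r$ have size of order $r^d$, for an integer $d$ called the *growth degree*.

**Theorem 1.2.** *Let $G$ satisfy (1.1), and let $\Sigma$ be a finite set that generates $G$ as a semigroup.*

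(i) *If $B$ is not virtually nilpotent, then $h$ is $C^\infty$ on $\mathcal P(\Sigma)$.*

(ii) *For every $B$, $h$ is $C^\infty$ on the open set of noncentered measures in $\mathcal P(\Sigma)$.*

(iii) *If $k\geq1$ and $B$ is virtually nilpotent of growth degree $d\ge40k+45$, then $h$ is $C^k$ on $\mathcal P(\Sigma)$.*

(iv) *If $G=A\wr\mathbb Z^d$ with $A$ finite and nontrivial and $d\in\{1,2\}$, then $h$ is not differentiable at any centered measure.*

Part (i) requires nothing else of $B$, which may be amenable, torsion or of intermediate growth. No regularity of the entropy on $B$ itself is assumed. Part (iv) follows from classical estimates, and is included to show that (ii) is sharp.

The free solvable group of rank $r\geq2$ and derived length $m\geq3$ has as its base the one of derived length $m-1$. This base maps onto $\mathbb Z\wr\mathbb Z$, and so is not virtually nilpotent. Hence (i) gives the following.

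**Corollary 1.3.** *On every free solvable group of rank at least $2$ and derived length at least $3$, $h$ is $C^\infty$ on $\mathcal P(\Sigma)$.*

Theorem 1.2 says nothing about centered measures when the base has growth degree between $3$ and $84$, and we have not optimized the constants in (iii). Nor do we decide whether $h$ is analytic. We expect a singularity in every dimension.

**Conjecture 1.4.** *For $A$ finite and nontrivial and $d\ge3$, the entropy on $A\wr\mathbb Z^d$ is not $C^\infty$ near any centered measure.*

Several ingredients of the proof have predecessors. Recovering a trajectory from its lamps is the idea behind the identification of the Poisson boundary by Erschler [6], Lyons and Peres [18], and Frisch and Silva [8]. Times that separate past from future were used in [1] to control a walk conditioned on a record of its path. Giacomin and Toninelli [9] derived smoothness of a free energy from the meeting of two replicas. The link between Wilson's algorithm and intersections with a loop-erased path appears in [19]. Our main new ingredient is Lemma 3.4, which synchronizes two trajectories with the same lamps. It reduces a question about the conditioned walk to estimates for the unconditioned walk.

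Parts (i)–(iii) are proved in Section 2, subject to an intersection estimate that is proved in Section 3. Part (iv) is proved in Section 4.

## 2. $h$ is smooth when the position escapes quickly

### 2.1. Proof of Theorem 1.2(i)–(iii): Three lemmas

We first enlarge the support. For $j\in\mathbb N$, let $\tilde\mu:=(\frac12\delta_e+\frac12\mu)^{*j}$. The $\tilde\mu$-walk at time $n$ is the $\mu$-walk at an independent binomial time, which has mean $jn/2$ and entropy $O(\log n)$. Hence $h(\tilde\mu)=\frac j2h(\mu)$. The map $\mu\mapsto\tilde\mu$ is polynomial, multiplies the drift by $j/2$, and takes values in $\mathcal P((\Sigma\cup\{e\})^j)$. Since $j$ is arbitrary, we may assume that $\Sigma$ contains any prescribed finite subset of $G$.

We take $\Sigma$ to contain $e$, a symmetric generating set of $G$, and an element $a\in\ker\pi$ whose lamp at the identity of $B$ is lit. Such an $a$ is obtained by conjugating a nontrivial element of $G\cap\ker\pi$, which is possible by (1.1).

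Let $|\cdot|$ be the word length on $G$ for $\Sigma\cup\Sigma^{-1}$, and let $\operatorname{dist}$ be the left-invariant word metric on $B$ for $\pi(\Sigma\cup\Sigma^{-1})$. Fix an integer $R\ge1$ such that the lit sites of every element of $\Sigma$ lie within distance $R$ of the identity. We say that a site $y$ is *touched at time $u$* if $\Phi_{u+1}(y)\neq\Phi_u(y)$. This implies $\operatorname{dist}(y,S_u)\le R$.

Let $Q\subset\mathcal P(\Sigma)$ be a small closed cube, in affine coordinates, around a given measure. The constants $c,C>0$ below may change from line to line, but are uniform in $\mu\in Q$. For $D>1$, consider the condition:

$(\mathrm E_D)$ For every $K>0$ there is a $C$ such that
$$
\mathbb P\bigl(\operatorname{dist}(e,S_n)\le K\log n\bigr)\le Cn^{-D}\qquad\text{for all }n\ge1,\ \mu\in Q .
$$

**Lemma 2.1.** *In cases (i) and (ii) of Theorem 1.2, $(\mathrm E_D)$ holds for all $D$. If $B$ has growth degree $d$, then it holds for all $D<d/2$.*

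Under $(\mathrm E_D)$ each site is touched finitely often, so that $\Phi_n$ converges pointwise to a *final configuration* $\Phi_\infty$.

Let $\xi$ be the point of the Poisson boundary determined by the walk, that is, a random variable generating the shift-invariant $\sigma$-algebra of $(Z_n)$. Note that $\Phi_\infty$ is a function of $\xi$. We use two standard facts [13, 14]. First,
$$
h(\mu)=I(X_1;\xi), \tag{2.1}
$$
where $I$ denotes mutual information. Second, given $\xi$, the walk is a Markov chain with transition probabilities $p_\xi(g,gs)=\mu(s)\psi_\xi(gs)/\psi_\xi(g)$, for a positive $\mu$-harmonic function $\psi_\xi$. Harmonicity gives $\psi_\xi(g)\ge\mu(s)\psi_\xi(gs)$, and each $s^{-1}$ is a product of elements of $\Sigma$. So there is a $\kappa>0$ such that
$$
p_\xi(g,gs)\ge\kappa\qquad\text{for all }g\in G,\ s\in\Sigma,\ \mu\in Q . \tag{2.2}
$$

Given $\xi$, let $Z'$ be an independent copy of $Z$. We call $Z$ and $Z'$ *replicas*, and use primes for quantities that refer to $Z'$. Each replica on its own is a $\mu$-walk, and $\Phi'_\infty=\Phi_\infty$ a.s.

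For $L\in\mathbb N$, let $T=T_L:=\min\{n:|Z_n|>L\}$. Let $\Lambda$ be the path obtained by erasing the loops of $(Z_1,\dots,Z_T)$ in chronological order, and define the event
$$
\mathcal I_L:=\bigl\{\Lambda\cap\{Z'_1,\dots,Z'_{T'}\}\neq\varnothing\bigr\}.
$$

**Lemma 2.2.** *Suppose that $(\mathrm E_D)$ holds with $D>21$, and put $\alpha:=(D-21)/20$. Then there are $C>0$ and $C_0\in\mathbb N$ such that*
$$
\mathbb P(\mathcal I_L^c)+\mathbb P(T_L>C_0L)\le CL^{-\alpha}\qquad\text{for all }L\ge1,\ \mu\in Q. \tag{2.3}
$$

**Lemma 2.3.** *If (2.3) holds, then $h$ is $C^k$ on $Q$ for every integer $k<\alpha$.*

Lemma 2.2 says that the replicas intersect early, and is the only place where the lamps are used. Lemma 2.3 turns early intersection into regularity.

The three lemmas imply Theorem 1.2(i)–(iii). In cases (i) and (ii), $\alpha$ can be taken arbitrarily large. In case (iii), take $D=20k+22<d/2$, which gives $\alpha>k$.

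### 2.2. Proof of Lemma 2.1

In case (ii), choose $\chi$ and $Q$ so that the mean of $\chi(S_1)$ is bounded away from $0$ on $Q$. Since $|\chi(x)|\le C\operatorname{dist}(e,x)$, Hoeffding's inequality shows that the probability in $(\mathrm E_D)$ decays exponentially.

Next, suppose that the balls of radius $r$ in $B$ have at least $cr^d$ elements. By [2], every finite $U\subset B$ has at least $c(\#U)^{1-1/d}$ boundary edges. The chain $(S_n)$ preserves counting measure, and its conductance profile therefore satisfies $\varphi(u)\ge cu^{-1/d}$. Its holding probability is at least some $\gamma\in(0,\frac12]$, uniformly on $Q$. Theorem 2 of Morris and Peres [23], which does not require reversibility, states that $\mathbb P(S_n=x)\le\varepsilon$ as soon as
$$
n\ge1+\frac{(1-\gamma)^2}{\gamma^2}\int_4^{4/\varepsilon}\frac{4\,du}{u\,\varphi(u)^2}.
$$
Hence $\sup_x\mathbb P(S_n=x)\le Cn^{-d/2}$.

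If $B$ has growth degree $d$, then the ball of radius $K\log n$ has $O((\log n)^d)$ elements, and the claim follows. If $B$ is not virtually nilpotent, then the lower bound on the volume holds for every $d$, by Gromov's theorem in the form proved in [3]. The ball of radius $K\log n$ has at most $n^{K\log(2\#\Sigma+1)}$ elements, so it suffices to take $d$ large in terms of $K$ and $D$. ∎

### 2.3. Proof of Lemma 2.3

Let $L\ge2$, $N:=C_0L$ and $Y:=Z_{T\wedge N}$, and put $f_L(\mu):=H(X_1\mid Y)$. We will show that, on $Q$,
$$
|H(\mu)-f_L(\mu)-h(\mu)|\le CL^{-\alpha}\log L \tag{2.4}
$$
and
$$
\|f_L\|_{C^j(Q)}\le C_jL^j,\qquad j\geq0. \tag{2.5}
$$

These two bounds suffice. Indeed, smooth functions on a cube satisfy the interpolation inequality
$$
\|g\|_{C^k}\le C\|g\|_{C^0}^{1-k/j}\|g\|_{C^j}^{k/j},\qquad k<j
$$
(see [12], Theorem A.5). It gives
$$
\|f_{2^{i+1}}-f_{2^i}\|_{C^k(Q)}\le C\,(i2^{-\alpha i})^{1-k/j}\,2^{ik}.
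$$
For $k<\alpha$ and $j$ large, this is summable in $i$. So $f_{2^i}$ converges in $C^k(Q)$, and its limit is $H(\mu)-h(\mu)$. Since $H(\mu)$ is smooth, the lemma follows.

#### 2.3.1. Proof of (2.4)

Let $\tau\ge1$ be an a.s. finite stopping time. By the strong Markov property, $X_1$ and $\xi$ are independent given $Z_\tau$. Hence (2.1) gives
$$
I(X_1;Z_\tau)=h(\mu)+I(X_1;Z_\tau\mid\xi). \tag{2.6}
$$
In particular, $H(\mu)-f_L(\mu)=I(X_1;Y)\ge h(\mu)$.

For the upper bound, note that $Y=Z_T$ off the event $E:=\{T>N\}$. Therefore
$$
I(X_1;Y)\le I(X_1;Z_T)+H(1_E)+\mathbb P(E)\log\#\Sigma .
$$
By (2.3), the last two terms are at most $CL^{-\alpha}\log L$. By (2.6), it remains to prove that
$$
I(X_1;Z_T\mid\xi)\le C\,\mathbb P(\mathcal I_L^c). \tag{2.7}
$$

Fix $\xi$. Stop the chain $p_\xi$ when it leaves the finite ball $\{|g|\le L\}$, which happens a.s. by (2.2). Let $\nu_g$ be the law of the exit point when the chain starts from $g$.

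Wilson's algorithm builds a random forest rooted at the possible exit points. It takes the states of the ball one by one, runs the chain from the current state until it hits a root or the forest built so far, and adds the loop erasure of this path. The law of the resulting forest does not depend on the order of the states ([27]; see also [17], Section 4.1).

Taking $g$ first shows that the root joined to $g$ has law $\nu_g$. Taking $s$ first and $e$ second shows that $s$ and $e$ have the same root whenever the second path hits the loop erasure of the first. Hence the total variation distance satisfies
$$
\|\nu_s-\nu_e\|\le\mathbb P(\mathcal I_L^c\mid\xi,\ X_1=s,\ X_1'=e)\le\kappa^{-2}\,\mathbb P(\mathcal I_L^c\mid\xi),\qquad s\in\Sigma .
$$

Let $1-\delta$ be the mass of the pointwise minimum of the measures $\nu_s$, $s\in\Sigma$. Then $\delta\le\sum_s\|\nu_s-\nu_e\|$. We can generate $Z_T$ by tossing a coin, independent of $X_1$, that tells us with probability $1-\delta$ to sample from the normalized minimum. In that case $Z_T$ carries no information about $X_1$. So for this $\xi$ the mutual information is at most $\delta\log\#\Sigma$. Averaging over $\xi$ gives (2.7).

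#### 2.3.2. Proof of (2.5)

Write
$$
f_L(\mu)=-\sum_{s,y}P_{s,y}(\mu)\log\frac{P_{s,y}(\mu)}{P_y(\mu)},
$$
where $P_{s,y}:=\mathbb P(X_1=s,Y=y)$ and $P_y:=\mathbb P(Y=y)$, and where the sum is over the finitely many possible pairs. Each of these probabilities is a sum of monomials $\mu(s_1)\cdots\mu(s_N)$ over a set of words that does not depend on $\mu$.

Replace $\mu$ by $z\in\mathbb C^\Sigma$ with $|z(s)-\mu(s)|\le\mu(s)/(4N)$ for all $s$. Then each monomial, and hence each probability, is multiplied by a factor within $e^{1/4}-1<\frac12$ of $1$. So $f_L$ extends holomorphically to this polydisc, where it is bounded by $\frac32(\log\#\Sigma+2\log2)$. Cauchy's estimates give (2.5). ∎

## 3. Two replicas intersect

In this section we prove Lemma 2.2. We assume $(\mathrm E_D)$ and put $p:=(D-1)/5$, so that $p>4$ and $\alpha=p/4-1$. All times are nonnegative integers.

### 3.1. Good times: Three lemmas

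Choose $q\in(0,\frac12)$ such that $\mu(e),\mu(a)\ge q$ on $Q$. Fix $K\ge R$ so large that $(1-q)^{K/(2R)}\le e^{-p}$.

**Definition 3.1.** For an integer $\ell\ge3$, a time $u$ is *$\ell$-regular* if:

(R1) some site within distance $K\log\ell$ of $S_u$ is lit in $\Phi_\infty$;

(R2) $\operatorname{dist}(S_u,S_v)>15K\log|u-v|$ for all $v$ with $|u-v|\ge\ell^{1/5}$.

Let $\rho(u)$ be the least $\ell$ for which $u$ is $\ell$-regular. For an integer $b\ge100$, a time $t$ is *$b$-good* if
$$
\rho(u)\le\max\{b,|u-t|\}\qquad\text{for all }u .
$$

In words, at a good time the trail of lit sites has no large gaps and no near returns, on any scale. Both properties persist when $\ell$ or $b$ is increased.

We will use (R2) in the following form:
$$
u\text{ is $\ell$-regular},\quad\operatorname{dist}(S_u,S_v)\le3K\log\ell\quad\Longrightarrow\quad|u-v|<\ell^{1/5}. \tag{3.1}
$$
Applying this with $\ell=\max\{b,t-u\}$, we also get
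$$
t\text{ is $b$-good},\quad u\le t\le v,\quad\operatorname{dist}(S_u,S_v)\le3K\log b\quad\Longrightarrow\quad v-u<b. \tag{3.2}
$$
Indeed, $t-u\le v-u<\ell^{1/5}$ forces $\ell=b$.

**Lemma 3.2.** *$\mathbb P(\rho(u)>\ell)\le C\ell^{-p}$ for all $u\geq0$ and $\ell\ge1$.*

**Lemma 3.3.** *For every $\eta>0$ there are $b$ and $C$ such that, for all $n$, the following hold with probability at least $1-Cn^{-\alpha}$:*

(a) *at most $\eta n$ times in $[1,n]$ fail to be $b$-good;*

(b) *every time $t\le n^2$ is $\lceil2\sqrt n\rceil$-good.*

The third lemma compares the two replicas. Call a time $u$ of $Z$ and a time $u'$ of $Z'$ *$\ell$-partners* if
$$
\operatorname{dist}(S_u,S'_{u'})\le2K\log\ell .
$$
Every site that is lit in $\Phi_\infty=\Phi'_\infty$ is touched by both replicas. So, by (R1) and $K\ge R$, every $\ell$-regular time of either replica has an $\ell$-partner. A *$b$-match* is a pair $(t,t')$ of $b$-partners such that $t$ is $b$-good for $Z$ and $t'$ is $b$-good for $Z'$.

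**Lemma 3.4.** *Let $(t,t')$ be a $b$-match.*

(a) *If $\ell\ge b$, $|u'-t'|\le\ell$ and $u$ is an $\ell$-partner of $u'$, then $|u-t|\le(|u'-t'|+1)\,\ell^{2/5}$.*

(b) *If $u'\ge t'+b$ and $u$ is a $(u'-t')$-partner of $u'$, then $u>t$.*

(c) *$Z_t^{-1}Z'_{t'}$ belongs to a finite set that depends only on $b$, $K$ and $\Sigma$.*

*Parts (a) and (b) also hold with the replicas interchanged.*

Lemma 3.3 says that most times are good. Lemma 3.4 is deterministic. It says that, at a match, the replicas agree on which lamps belong to the past, and are therefore close in $G$ and not just in $B$.

### 3.2. Proof of Lemma 3.2

We may assume that $\ell\geq3$ is an integer. By $(\mathrm E_D)$, the probability that (R2) fails is at most
$$
2\sum_{j\ge\ell^{1/5}}Cj^{-D}\le C\ell^{-p}.
$$

For (R1), we generate the steps as follows. Each step is *flagged* with probability $2q$, in which case a fair coin decides whether it equals $e$ or $a$. Otherwise it is drawn from $(\mu-q\delta_e-q\delta_a)/(1-2q)$. The path $(S_n)$ does not depend on the coins.

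For $0\le j\le(K\log\ell)/(2R)$, let $\sigma_j$ be the first time $v\ge u$ with $\operatorname{dist}(S_u,S_v)=2Rj$, and put $y_j:=S_{\sigma_j}$. By the strong Markov property, the steps $X_{\sigma_j+1}$ are flagged independently with probability $2q$.

Condition on everything except the coins of these steps. The sites $y_j$ are more than $R$ apart, so the $j$th coin does not affect the lamp at $y_i$ for $i\neq j$. If the $j$th step is flagged, then its coin changes exactly one factor in the product that defines $\Phi_\infty(y_j)$. Hence at most one of its two outcomes leaves $y_j$ unlit.

It follows that all the $y_j$ are unlit with probability at most
$$
(1-q)^{(K\log\ell)/(2R)}\le\ell^{-p}.
$$
This bounds the probability that (R1) fails. ∎

### 3.3. Proof of Lemma 3.3

We may assume that $n$ is large. Let
$$
\Omega_n:=\bigl\{\rho(u)\le\max\{n,u\}^{1/4}\text{ for all }u\bigr\}.
$$
By Lemma 3.2, $\mathbb P(\Omega_n^c)\le Cn^{1-p/4}=Cn^{-\alpha}$.

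On $\Omega_n$, let $t\le n^2$. For $u\le2n^2$ we have $\rho(u)\le2\sqrt n$, while for $u>2n^2$ we have $\rho(u)\le u/2\le u-t$. This proves (b).

If $t\le n$ is not $b$-good, then there is a $u$ with $\rho(u)>b$ and $|u-t|<\rho(u)$. On $\Omega_n$ this forces $u\le2n$. So the number of such $t$ is at most
$$
\sum_{u=0}^{2n}2\rho(u)1\{\rho(u)>b\}. \tag{3.3}
$$

To estimate this sum, we localize $\rho$. Put $m:=\lfloor(2n)^{1/4}\rfloor$. Call $u$ *locally $\ell$-regular* if (R2) holds for the times $v$ with $|v-u|<m$, and (R1) holds for the configuration produced by the steps at these times alone. Let $\tilde\rho(u)$ be the least $\ell\in[3,m]$ with this property, or $m$ if there is none. By left-invariance, $\tilde\rho(u)$ depends only on the steps $X_{v+1}$ with $|v-u|<m$.

Suppose that $\rho(u)\le m$. Then the times $v$ with $|v-u|\ge m$ satisfy the inequality in (R2). In particular, no site within distance $K\log m$ of $S_u$ is touched at such a time. Hence $\tilde\rho(u)=\rho(u)$. On $\Omega_n$, the sum (3.3) therefore equals $\sum_{u=0}^{2n}W_u$, where
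$$
W_u:=2\tilde\rho(u)1\{\tilde\rho(u)>b\}\in[0,2m].
$$
By Lemma 3.2,
$$
\mathbb EW_u\le2\,\mathbb E[\rho(u);\rho(u)>b]+2m\,\mathbb P(\rho(u)>m)\le C(b^{1-p}+m^{1-p}).
$$
Choose $b$ so that this is at most $\eta/6$ for large $n$. Then the sum has mean at most $\eta n/2$.

Split the sum according to the residue of $u$ modulo $2m$. Each class consists of at most $2n/m$ independent terms. Applying Hoeffding's inequality to each class, we get
$$
\mathbb P\Bigl(\sum_{u=0}^{2n}W_u>\eta n\Bigr)\le2m\exp\Bigl(-\frac{\eta^2n}{64m^3}\Bigr).
$$
This decays faster than any power of $n$, which proves (a). ∎

### 3.4. Proof of Lemma 3.4

#### 3.4.1. Proof of (a)

Put $j:=|u'-t'|$. Let $u'_0=t',u'_1,\dots,u'_j=u'$ be consecutive integers, and put $u'_{j+1}:=u'$. All these times are $\ell$-regular. Choose $\ell$-partners $u_i$ of $u'_i$, with $u_0=t$ and $u_{j+1}=u$. Then
$$
\operatorname{dist}(S_{u_i},S_{u_{i+1}})\le4K\log\ell+1\le3K\log(\ell^2). \tag{3.4}
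$$
Suppose that $i\le j$ and $|u_i-t|\le i\ell^{2/5}$. Then $|u_i-t|\le\ell^2$, so $u_i$ is $\ell^2$-regular. By (3.1) and (3.4), $|u_{i+1}-u_i|<\ell^{2/5}$. The claim follows by induction on $i$.

#### 3.4.2. Proof of (b)

For each $j\ge b$, the time $t'+j$ is $j$-regular. Choose a $j$-partner $u_j$ of it, taking $u_j=u$ when $j=u'-t'$. Fix $j$, and put $\ell:=j+1$ and $w:=\ell^{2/5}$.

First, $|u_j-t|>w$. Otherwise (a), with the replicas interchanged, would give
$$
j\le(w+1)w\le2(j+1)^{4/5},
$$
which is false for $j\ge100$.

Second, (a) gives $|u_j-t|\le\ell^2$, so $u_j$ is $\ell^2$-regular. The pair $u_j,u_{j+1}$ satisfies the bound in (3.4), and hence $|u_{j+1}-u_j|<w$.

Consequently, $u_j-t$ has the same sign for all $j\ge b$. Since $|u_j-t|\to\infty$ and $u_j\ge0$, this sign is positive.

#### 3.4.3. Proof of (c)

Put $r:=b+R+2K\log b$. We compare $\Phi_t(y)$ with $\Phi'_{t'}(y)$ at every site $y$.

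**1.** Suppose that $\operatorname{dist}(y,S_t)>r$. Then $Z$ does not touch $y$ during $(t-b,t+b)$, and $Z'$ does not touch $y$ during $(t'-b,t'+b)$. By (3.2), $Z$ cannot touch $y$ both before and after its interval, and neither can $Z'$. So each of $\Phi_t(y)$ and $\Phi'_{t'}(y)$ equals $\Phi_\infty(y)$ if the touches lie in the past, and equals $1$ if they lie in the future.

If $\Phi_\infty(y)=1$, then both values are $1$. Otherwise the replicas touch $y$ at some times $u$ and $u'$. These are $b$-partners, because $2R\le2K\log b$. By (b), $u'\ge t'+b$ implies $u>t$, and $u\ge t+b$ implies $u'>t'$. So the touches lie in the past for both replicas or in the future for both. In all cases,
$$
\Phi_t(y)=\Phi'_{t'}(y).
$$

**2.** Suppose that $\operatorname{dist}(y,S_t)\le r$. Write
$$
\Phi_\infty(y)=\Phi_t(y)\,\beta=\Phi'_{t'}(y)\,\beta',
$$
where $\beta$ and $\beta'$ are the products of the changes made at $y$ from time $t$, respectively $t'$, onwards.

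Choose $\ell\ge b$ with $3K\log\ell\ge r+R+2K\log b$. By (3.1), applied at $t$ and at $t'$, each product has at most $\ell$ factors. Each factor is a lamp of an element of $\Sigma$. Hence $\Phi_t(y)^{-1}\Phi'_{t'}(y)=\beta\beta'^{-1}$ lies in a fixed finite subset of $A$.

The element $Z_t^{-1}Z'_{t'}$ has position $S_t^{-1}S'_{t'}$, and its lamp at $z$ is $\Phi_t(S_tz)^{-1}\Phi'_{t'}(S_tz)$. Its position is within distance $2K\log b$ of the identity. Its lit sites are within distance $r$ of the identity by Step 1, and its lamps lie in a fixed finite set by Step 2. There are finitely many such elements. ∎

### 3.5. Completion of the proof of Lemma 2.2

We may assume that $L$ is large. Let $b_0$ be given by Lemma 3.3 for $\eta=1/8$, and let $b\ge b_0$ be given by it for $\eta=1/(8b_0)$. Put $n:=\lfloor L/2\rfloor$ and $b_1:=\lceil2\sqrt n\rceil$, so that $b\le b_1\le n/2$.

Let $\mathcal G$ be the event that the conclusions of Lemma 3.3 hold for both values of $\eta$ and for both replicas. Each replica is a $\mu$-walk, so a union bound gives
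$$
\mathbb P(\mathcal G^c)\le CL^{-\alpha}. \tag{3.5}
$$

**1. One replica keeps up with the other.** On $\mathcal G$, at least one of the following holds:

(I) all $b_1$-partners $t,t'$ with $t\le n/2$ satisfy $t'\le n$;

(II) all $b_1$-partners $u,u'$ with $u'\le n/2$ satisfy $u\le n$.

Indeed, suppose that $(t,t')$ violates (I) and $(u,u')$ violates (II). The pair $(0,0)$ is a $b_1$-match. Lemma 3.4(a), applied to this match with $\ell=n$, gives $t'\le(t+1)n^{2/5}\le n^2$. So $(t,t')$ is a $b_1$-match as well. Since $u\ge t+b_1$, Lemma 3.4(b) gives $u'>t'>n$, a contradiction.

**2. There are many matches.** Suppose that (I) holds. At least $n/3$ times $t\in[1,n/2]$ are $b_0$-good for $Z$. Choose a $b_0$-partner $t'$ for each of them. By (I), $t'\le n$.

Two such times with the same partner have positions within distance $4K\log b_0\le3K\log(b_0^2)$. By (3.1), they differ by less than $b_0$. So we obtain at least $n/(3b_0)$ different partners. Discard $0$ and the at most $n/(8b_0)$ partners that are not $b$-good for $Z'$, and keep one $t$ for each remaining $t'$.

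This leaves at least $n/(8b_0)$ pairs in $[1,n]^2$ that are $b$-matches, with distinct first coordinates and distinct second coordinates. If (II) holds, then the same conclusion follows by symmetry.

**3. At a match, $Z'$ is close to $\Lambda$.** Let $(t,t')$ be one of these matches. Note that $t\le n<T$. Loop erasure partitions $[1,T]$ into time intervals $[u,v]$ with $Z_u=Z_v\in\Lambda$. For the interval containing $t$, (3.2) gives $v-u<b$. So $Z_t$ is within distance $b$ of $\Lambda$.

Now apply Lemma 3.4(c). Since $\Sigma$ contains $e$ and generates $G$ as a semigroup, there is an integer $J$, independent of $L$, such that
$$
Z'_{t'}\in U:=\{g\in G:g\Sigma^J\cap\Lambda\neq\varnothing\}.
$$
Thus, on $\mathcal G$, the replica $Z'$ is in $U$ at no fewer than $n/(8b_0)$ times in $[1,n]$.

**4. $Z'$ hits $\Lambda$.** Condition on $\xi$ and $Z$. Then $U$ and $\Lambda$ are fixed, and $Z'$ is a Markov chain satisfying (2.2). Let $\tau_1$ be its first visit to $U$ at a time $\ge1$, and let $\tau_{i+1}$ be its first visit to $U$ at a time $\ge\tau_i+J$. Given the path up to a finite $\tau_i$, we have $Z'_{\tau_i+J}\in\Lambda$ with probability at least $\kappa^J$.

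On $\mathcal G$ we have $\tau_i\le n$ for all $i\le n/(8b_0J)$. A success in any of these trials occurs by time $n+J\le L<T'$, and so implies $\mathcal I_L$. Therefore
$$
\mathbb P(\mathcal G\cap\mathcal I_L^c)\le(1-\kappa^J)^{\lfloor n/(8b_0J)\rfloor}.
$$
Together with (3.5), this bounds the first term in (2.3).

**5. The exit time.** Let $V$ be the size of a ball of radius $R$ in $B$, and put $C_0:=4b_0V$ and $N:=C_0L$. By Lemma 3.3, with probability at least $1-CL^{-\alpha}$ there are at least $N/3$ times $t\in[1,N/2]$ that are $b_0$-good.

For each such $t$, choose a site $y_t$ that is lit in $\Phi_\infty$ and lies within distance $K\log b_0$ of $S_t$. By (3.1), $y_t$ is touched only at times within $b_0$ of $t$, so it is lit in $\Phi_N$. Again by (3.1), each site is chosen at most $b_0$ times. Hence $\Phi_N$ has at least $N/(3b_0)$ lit sites.

An element of $\Sigma\cup\Sigma^{-1}$ has at most $V$ lit sites, and so $|Z_N|\ge N/(3b_0V)>L$. Thus $T_L\le N$, which bounds the second term in (2.3). ∎

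## 4. $h$ is not differentiable at centered measures for $B=\mathbb Z$ and $B=\mathbb Z^2$

In this section we prove Theorem 1.2(iv), using arguments that go back to [14] and [4]. Let $m(\mu):=\mathbb ES_1\in\mathbb R^d$, and let $\mu_0$ be centered. We will show that
$$
h(\mu_0)=0,\qquad h(\mu)\ge c\|m(\mu)\|\quad\text{for }\mu\text{ near }\mu_0. \tag{4.1}
$$
The map $m$ is affine and nonconstant. So (4.1) gives $h(\mu_0+\varepsilon v)\ge c|\varepsilon|$ along a suitable direction $v$, which rules out differentiability at $\mu_0$.

The passage from $\mu$ to $\tilde\mu$ in Section 2.1 multiplies $h$ and $m$ by the same factor. We may therefore assume that $\Sigma$ contains $e$ and an element $a\in\ker\pi$ whose only lit site is the origin.

### 4.1. Proof of the first claim in (4.1)

The range $\{S_0,\dots,S_n\}$ is a connected set containing the origin, in a graph of bounded degree. It contains $S_n$, and all lit sites lie within distance $R$ of it. Since $A$ is finite, there are at most $C^r$ possible values of $Z_n$ when the range has $r$ elements. Hence
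$$
H(Z_n)\le\log(n+1)+C\,\mathbb E\,\#\{S_0,\dots,S_n\}.
$$
Under $\mu_0$ the walk $(S_n)$ is recurrent, so its expected range is $o(n)$ (see [26], Section 4). Thus $h(\mu_0)=0$.

### 4.2. Proof of the second claim in (4.1)

Flag the steps as in Section 3.2, with $q>0$ uniform near $\mu_0$. Consider the flagged steps among $X_1,\dots,X_n$ that are made at a first visit to a site, and condition on everything except their coins. These coins act on different lamps, and each can be read off from its lamp in $\Phi_n$. Hence
$$
H(Z_n)\ge2q\log2\cdot\mathbb E\,\#\{S_0,\dots,S_{n-1}\}\ge c\,\mathbb E\|S_{n-1}\|\ge c\,(n-1)\|m(\mu)\| .
$$
Dividing by $n$ and letting $n\to\infty$ proves the claim. ∎
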